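# Hierarchical MAP estimates and the Mumford–Shah functional: all dimensions, a joint limit, and the sharp order of smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helin and Lassas proved that the MAP estimates of a hierarchical Gaussian model converge to Mumford–Shah minimizers. Their theorem concerns an iterated limit, in one dimension, for operators smoothing by less than half a derivative. We prove convergence in every dimension, in a joint limit, and for a larger range of prior scalings that is optimal in dimension one. At smoothing order $1/2$, convergence holds for all data in dimension one and for generic data in higher dimensions. Above $1/2$ it fails. We also obtain existence and uniqueness of Mumford–Shah minimizers for the planar Radon transform, for generic data and without a priori constraints.

## 1. Setting and results

### The model

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$, $N\ge3$ and $h=1/N$. Divide each grid cube of side $h$ into $d!$ simplices by the Kuhn triangulation. Let $X_N$ be the space of continuous piecewise affine functions, and let $\bar v$ denote the simplexwise average of $v$. For $0<\varepsilon<1$ and fixed $q>0$, put
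$$D_qu=\nabla u+\varepsilon^q\Big(\int u\Big)e_1,\qquad a_v=\varepsilon^2+\bar v^2 .$$

The variable $V\in X_N$, and the variable $U\in X_N$ given $V=v$, have Gaussian densities proportional to
$$\exp\Big(-\frac{N^\alpha}2\int \varepsilon|\nabla v|^2+\frac{(1-v)^2}{4\varepsilon}\Big),\qquad \exp\Big(-\frac{N^\alpha}2\int a_v|D_qu|^2\Big).$$
One observes a realization $m_n$ of $A_nU$ plus white noise of variance $N^{-\alpha}$. The data lie in a real Hilbert space $(Y,\|\cdot\|)$. A maximum a posteriori (MAP) estimate $(u_n,v_n)$ is a minimizer on $X_N^2$ of
$$F_n(u,v)=\int \big(a_v|D_qu|^2+\varepsilon|\nabla v|^2\big)+W(v)+\|A_nu-m_n\|^2,$$
$$W(v)=\int\frac{(1-v)^2}{4\varepsilon}-N^{-\alpha}\log\det B_v .$$
Here $B_v$ represents the form $\int a_v|D_qu|^2$ relative to $\int|D_qu|^2$ on $X_N$. Minimizers exist because $F_n$ is continuous and coercive. For $d=1$ this is exactly the model of [HL]. For $d\ge2$ the determinant is nonlocal.

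The limit functional is
$$J(u)=MS(u)+\|Au-m\|^2,\qquad MS(u)=\int|\nabla u|^2+\mathcal H^{d-1}(S_u),$$
where $S_u$ is the jump set and $MS=\infty$ outside $GSBV$.

### Previous results

Helin and Lassas [HL] assume $d=1$, $\alpha\ge1$, and

**(HL)** $A$ is bounded on $L^1$ and on $L^2=Y$, and $\|u\|_{H^{-s}}\le C\|Au\|$ for some $s<1/2$.

They let first $N\to\infty$ and then $\varepsilon\to0$, and obtain subsequential $L^1$ convergence to a minimizer of $J$. For $\alpha=0$ they give negative results, which do not exclude every coupling of $\varepsilon$ and $N$. I know of no later extension of their theorem. Finite element approximation of the Ambrosio–Tortorelli functional, for denoising and without the determinant, is classical [BC, Bo].

For $d\ge2$ and ill-posed $A$, even the existence of minimizers of $J$ is problematic. The results I know impose pointwise bounds [RS, JMP], norm or partition constraints [RR, KR], or regularity of the admissible jump sets [FMS]. Examples of nonexistence appear in [FMS, SWD]. Existence for the Radon transform beyond piecewise constant functions is listed as open in [FLS, §4.1].

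### New results

Fix $\alpha\in\mathbb R$, and let $N=N_n\to\infty$ and $\varepsilon=\varepsilon_n\to0$. We use three hypotheses.

- **(A$_s$)** $A:H^{-s}\to Y$ is linear, $s\ge0$, and $c\|u\|_{H^{-s}}\le\|Au\|\le C\|u\|_{H^{-s}}$.
- **(D)** $m_n\to m$ in $Y$, and $\|A_n-A\|_{H^1\to Y}=o(\varepsilon)$.
- **(S)** $N\varepsilon\to\infty$ and $N^{d-\alpha}\varepsilon\to0$.

Under (A$_s$) we minimize $J$ over all of $L^1\cap H^{-s}$. Condition (S) can be met exactly when $\alpha>d-1$. Given (S), the operator condition in (D) holds, for example, when $A_n$ is the truncation of $A=(I-\Delta)^{-s/2}$ to frequencies at most $N$.

**Theorem 1.** Let $d\ge1$ and assume (A$_s$), (D) and (S). Then $v_n\to1$ in $L^2$, and the following hold.

**(a)** Let $s<1/2$, or let $d=1$ and $s=1/2$. For every $m$, each subsequence of $(u_n)$ has a further subsequence converging in $L^1$ and in $H^{-s}$ to a minimizer of $J$. In particular, minimizers exist. If $d=1$, then (HL) may replace (A$_s$).

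**(b)** Let $s=1/2$. There is a dense $G_\delta$ set of data $m\in Y$, depending only on $A$, for which $J$ has a unique minimizer $u$, and $u_n\to u$ in $L^1$ and in $H^{-1/2}$.

**(c)** Let $s>1/2$. If $d\ge2$, then for every $m$ the sequence $u_n$ converges in $H^{-s}$ to the unregularized least squares solution $A^\dagger m$, and $J$ has no minimizer unless $A^\dagger m$ is constant. If $d=1$, then $J$ has no minimizer for some $m$.

By a diagonal argument, the iterated limit of [HL] corresponds to letting $\varepsilon_n\to0$ sufficiently slowly.

**Theorem 2.** Let $d=1$, assume (A$_s$) with $s\le1/2$, and take $A_n=A$, $m_n=m$. If (S) fails, there are data $m$ and a subsequence of $(u_n)$ none of whose $L^1$ cluster points minimizes $J$.

Thus in this setting (S) is necessary and sufficient. The range $\alpha\ge1$ of [HL] improves to $\alpha>0$, and for $\alpha\le0$ no coupling works for all data.

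**Corollary 3.** Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain and $\mathcal R$ the Radon transform. For a dense $G_\delta$ set of $m\in L^2(S^1\times\mathbb R)$, the functional $MS(u;\Omega)+\|\mathcal Ru-m\|_{2}^2$ has a unique minimizer in $L^1(\Omega)$.

I do not decide whether minimizers exist for *all* data when $d\ge2$ and $s=1/2$, or whether (S) is necessary when $d\ge2$.

There are two main new tools. The first replaces a phase-field pair by a nearby $SBV$ function with almost no larger energy, without any bound on its amplitude (§4). The second is a compactness theorem at the critical order $1/2$ (§5).

## 2. Conventions and cited facts

Write $\mathcal H=\mathcal H^{d-1}$, $P$ for perimeter, and $T_M$ for truncation at $\pm M$. Recall that $MS(u)=\sup_M MS(T_Mu)$. We use the chain rule, the coarea formula, and the Poincaré, Sobolev and relative isoperimetric inequalities in $BV$ [AFP]. We also use two theorems.

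**Ambrosio's theorem** [AFP, Theorems 4.7–4.8]. If $z_k$ is bounded in $L^\infty$ and $MS(z_k)$ is bounded, a subsequence converges a.e. to some $z\in SBV$. Moreover $\nabla z_k\rightharpoonup\nabla z$ in $L^2$, and $\mathcal H(S_z\cap U)\le\liminf\mathcal H(S_{z_k}\cap U)$ for every open $U$.

Applying this to truncations shows that a sequence bounded in $L^1$, with $MS$ bounded, has a subsequence converging a.e. to some $z\in L^1$ with $MS(z)\le\liminf MS(z_k)$.

**Polyhedral density** [CT]. Let $u\in L^\infty$ and $MS(u)<\infty$. There are finite unions $\Sigma_j$ of closed $(d-1)$-simplices and functions $u_j\in W^{2,\infty}(\mathbb T\setminus\Sigma_j)$ such that $u_j\to u$ and $\nabla u_j\to\nabla u$ in $L^2$, and $\limsup\mathcal H(\Sigma_j)\le\mathcal H(S_u)$.

To obtain this periodic version, choose a fundamental cube whose boundary meets $S_u$ in an $\mathcal H$-null set. Apply [CT] on a slightly larger cube, multiply by a smooth cutoff whose integer translates sum to one, and periodize. Then let the enlargement shrink.

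## 3. The determinant and the upper bound

Put $\lambda=N^{d-\alpha}$. By the intermediate value theorem there is $v_*\in[1,1+4\lambda\varepsilon]$ with
$$(v_*-1)a_*=4\lambda\varepsilon v_*,\qquad a_*=\varepsilon^2+v_*^2.\tag{1}$$

**Lemma 4.** For every $v\in X_N$,
$$W(v)-W(v_*)\ge\Big(1-\frac{4\,d!\,\lambda\varepsilon}{a_*}\Big)\int\frac{(v-v_*)^2}{4\varepsilon}.\tag{2}$$
If $0\le v\le v_*$, then also
$$W(v)-W(v_*)\le\int\frac{(v-v_*)^2}{4\varepsilon}+d!\,\lambda\int\log\frac{a_*}{a_v}.\tag{3}$$

*Proof.* Let $(\phi_i)$ be a basis of $X_N$ that is orthonormal for $\int|D_q\cdot|^2$. The function $\varrho=N^{-d}\sum_i|D_q\phi_i|^2$ does not depend on the basis, so it is invariant under grid translations. It is constant on simplices and has integral one. Hence $0\le\varrho\le d!$.

Also $\int\varrho\bar y=\int y$ for $y\in X_N$. Indeed, each side takes the same value on all nodal basis functions, and the two sides agree at $y=1$.

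Choose the $\phi_i$ to diagonalize $B_v$. The eigenvalues are $\int a_v|D_q\phi_i|^2$. Jensen's inequality and $\log t\le t-1$ give
$$\int\varrho\log\frac{a_v}{a_*}\le N^{-d}\log\frac{\det B_v}{\det B_{v_*}}\le\int\varrho\Big(\frac{a_v}{a_*}-1\Big).$$
With $y=v-v_*$, the right inequality yields
$$W(v)-W(v_*)\ge\int\frac{2(v_*-1)y+y^2}{4\varepsilon}-\frac\lambda{a_*}\int\varrho\,(2v_*\bar y+\bar y^2).$$
The linear terms cancel by (1), which proves (2). The left inequality and $(v_*-1)y\le0$ give (3). ∎

Set $j_\infty=\inf_{L^\infty}J$.

**Lemma 5.** If $A$ is bounded on $L^2$ and (D), (S) hold, then
$$\limsup\,(\min F_n-W(v_*))\le j_\infty .$$

*Proof.* We use the classical recovery sequence (cf. [BC]) and estimate its determinant. By polyhedral density it suffices to treat $u\in W^{2,\infty}(\mathbb T\setminus\Sigma)$, with $\mathcal H(\Sigma)$ in place of $\mathcal H(S_u)$.

Let $\rho=\operatorname{dist}(\cdot,\Sigma)$, so that $|\{\rho<r\}|\le Cr$. Put $b=\sqrt d\,h+\varepsilon^{3/2}$. Condition (S) implies $\alpha>d-1$, and $\log(1/\varepsilon)\le\log N$ for large $n$. Therefore
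$$\varepsilon^2\ll b\ll\varepsilon,\qquad\lambda b\log(1/\varepsilon)\to0,\qquad v_*\to1.$$

Fix $R$. Let $\psi(t)=(1-e^{-t/2})/(1-e^{-R/2})$ on $[0,R]$, extended by $0$ on the left and $1$ on the right. With $I$ denoting nodal interpolation, define
$$u^\circ=I\big[\min\{(\rho/b-1)_+,1\}\,u\big],\qquad v^\circ=v_*\,I\big[\psi((\rho-4b)/\varepsilon)\big].$$

On simplices meeting $\{\rho<3b\}$ we have $v^\circ=0$ and $|\nabla u^\circ|\le C/b$. They contribute $O(\varepsilon^2/b)$ to $\int a_{v^\circ}|D_qu^\circ|^2$. On the other simplices $\nabla u^\circ$ is bounded and converges a.e. to $\nabla u$. Hence
$$\limsup\int a_{v^\circ}|D_qu^\circ|^2\le\int|\nabla u|^2 .$$
Moreover $u^\circ\to u$ in $L^2$ and $\|u^\circ\|_{H^1}\le C/\varepsilon$, so $A_nu^\circ\to Au$.

The density $\varepsilon|\nabla v^\circ|^2+(v^\circ-v_*)^2/(4\varepsilon)$ is $O(1/\varepsilon)$ and is supported in $\{\rho\le(R+1)\varepsilon\}$. Discard a $C\varepsilon$-neighbourhood of the $(d-2)$-skeleton of $\Sigma$, and the simplices meeting the two kinks of the profile. The discarded volume is $O(\varepsilon^2+h)=o(\varepsilon)$. On each remaining simplex $\rho$ is affine, and interpolation changes the profile by $o(1)$ and its gradient by $o(1/\varepsilon)$. So the integral of the density is at most
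$$2\mathcal H(\Sigma)\int_0^R\Big(\psi'^2+\frac{(1-\psi)^2}4\Big)+o(1).$$
The last integral tends to $1/2$ as $R\to\infty$.

Finally, $\bar v^\circ\ge c\min(\rho/\varepsilon,1)$ on $\{\rho\ge10b\}$, and $v^\circ=v_*$ on $\{\rho\geq(R+1)\varepsilon\}$. Thus
$$\lambda\int\log(a_*/a_{v^\circ})\le C\lambda b\log(1/\varepsilon)+C\lambda\varepsilon\to0 .$$
Apply (3) and let $R\to\infty$. ∎

## 4. From phase fields to SBV without amplitude bounds

Fix $\gamma\in(0,1)$. A *weight* is a measurable function $a$ with values in $\{0\}\cup[\gamma,1]$ whose zero set $E$ has finite perimeter. Put
$$G_\Lambda(u,a;U)=\int_Ua|\nabla u|^2+\tfrac12P(E;U)+\Lambda\int_U(1-a).$$
Let $Q$ be an open unit cube. The factor $1/2$ in the next lemma is known from [BCS]; we include a short proof.

**Lemma 6.** Let $z_k$ be Lipschitz functions on $Q$, bounded in $L^\infty$. Let $a_k\to1$ in $L^1$ be weights with $\limsup G_0(z_k,a_k;Q)\le g<\infty$. Then a subsequence of $z_k$ converges a.e. to some $z$ with $MS(z;Q)\le g$.

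*Proof.* Since $|E_k|\to0$, Ambrosio's theorem applied to $z_k1_{E_k^c}$ gives the limit $z$ and $\sqrt{a_k}\nabla z_k\rightharpoonup\nabla z$. It remains to show that $2\mathcal H(S_z)\le\mu(Q)$, where $\mu$ is a weak-* limit of the measures $P(E_k;\cdot)$.

For $c\in\mathbb Q$, let $S^c\subset S_z$ be the set where $c$ lies strictly between the traces of $z$. The two functions $(z_k-c)_\pm1_{E_k^c}$ jump on disjoint parts of $\partial^*E_k$, because $z_k$ is continuous. Both of their limits jump on $S^c$.

Ambrosio's theorem therefore gives $2\mathcal H(S^c\cap U)\le\mu(\overline U)$ for open $U\Subset Q$. Hence $\mu\ge2\mathcal H$ on Borel subsets of $S^c$. The countably many sets $S^c$ cover $S_z$ up to an $\mathcal H$-null set. ∎

**Lemma 7.** For every $\tau>0$, the following holds for all sufficiently large $\Lambda$. Given a Lipschitz function $u$ and a weight $a$ on $Q$, put $G=G_\Lambda(u,a;Q)$. Then there is $w\in SBV\cap L^\infty(Q)$ with
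$$MS(w;Q)\le(1+\tau)G,\qquad\int_Q\min(|w-u|^2,1)\le\tau G,\qquad\|w-u\|_2^2\le\Lambda(\|\nabla u\|_2^2+G).$$

*Proof.* The assertion persists when $\Lambda$ increases. Suppose that $(u_k,a_k)$ is a counterexample for $\Lambda=k$, with energy $G_k$. Then $G_k>0$ and $|E_k|\le\int(1-a_k)\le G_k/k$.

Subtract a median from $u_k$, so that $\|u_k\|_2\le C\|\nabla u_k\|_2$. Passing to subsequences freely, assume $G_k\to g\in[0,\infty]$. In each case we construct an admissible $w_k$ for large $k$.

*Case $g=\infty$.* Take $w_k=0$.

*Case $g=0$* (compare [DCL]). Put $f_k=G_k^{-1/2}1_{E_k^c}T_1u_k$. Then
$$\|\nabla f_k\|_2^2\le1/\gamma,\qquad|D^sf_k|(Q)\le2\sqrt{G_k},\qquad|D((f_k)_\pm^2)|(Q)\le2\gamma^{-1/2}\|f_k\|_2+2 .$$
Each $(f_k)_\pm^2$ vanishes on half of $Q$, so Poincaré's inequality gives $\|f_k\|_2^2\le C(\|f_k\|_2+1)$. Thus both $f_k$ and $f_k^2$ are bounded in $BV$, and $f_k\to f$ in $L^2$.

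The singular parts vanish in the limit, so $f\in H^1$. Since $a_k\to1$, we have $\|\nabla f\|_2^2\le\liminf\int a_k|\nabla f_k|^2\le1$.

Choose $M$ with $4\|T_Mf-f\|_2^2<\tau$, and put $w_k=\sqrt{G_k}\,T_Mf$. The first and third estimates hold for large $k$. Once $|w_k|\le1/2$,
$$\int\min(|w_k-u_k|^2,1)\le4G_k\|T_Mf-f_k\|_2^2+|E_k|,$$
which gives the second.

*Case $0<g<\infty$.* We separate diverging ranges of values, in the spirit of [Fr]. Fix $0<\sigma<\min(1,\tau g)$. The chain rule gives
$$\sum_{i\in\mathbb Z}\big\|1_{E_k^c}(1-|u_k-i|)_+\big\|_{BV}\le C.$$
Let $\mu_{k,i}=|\{|u_k-i|\le\frac12\}\setminus E_k|$. By Sobolev's inequality, $\sum_i\mu_{k,i}^\beta\le C$ for some $\beta=\beta(d)<1$. So the terms with $\mu_{k,i}<\eta$ have sum at most $C\eta^{1-\beta}$, and there are at most $2/\eta$ other terms.

Take $\eta$ small, and group those remaining indices that stay at bounded distance from each other as $k\to\infty$. We obtain $M$ and numbers $t_1^k<\dots<t_p^k$, with gaps tending to infinity, such that
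$$\big|\{\min_j|u_k-t_j^k|>M\}\big|\le\sigma.\tag{4}$$

Fix $R>2M$ with $2\sqrt g/R<\tau g$. Put
$$z_k=\sum_jT_R(u_k-t_j^k),\qquad b_j=(2j-p-1)R .$$
For large $k$ we have $|\nabla z_k|\le|\nabla u_k|$. Also $|z_k-b_j|<R$ exactly where $|u_k-t_j^k|<R$, and there $z_k-b_j=u_k-t_j^k$. By Lemma 6, $z_k\to z$ a.e. with $MS(z;Q)\le g$.

By the coarea formula there is $r\in(R/2,R)$ for which the disjoint sets $U_j=\{|z-b_j|<r\}$ have finite perimeter and
$$\sum_j\mathcal H(Q\cap\partial^*U_j\setminus S_z)\le\frac2R\int|\nabla z|<\tau g .$$
Discard the null sets among them, and define
$$w_k=\sum_j(z-b_j+t_j^k)1_{U_j}.$$

The first estimate holds for large $k$. On each $U_j$ we have $w_k-u_k\to0$ a.e. By (4) and Fatou's lemma, $|Q\setminus\bigcup U_j|\le\sigma$. This gives the second estimate.

Finally, $|u_k-t_j^k|\le R$ on half of $U_j$ for large $k$. Hence $\|w_k\|_\infty\le C(1+\|u_k\|_2)$ with $C$ independent of $k$, which gives the third estimate. ∎

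**Proposition 8.** For $\gamma,\delta\in(0,1)$ there are $\Lambda$ and $C$ with the following property. Let $1/L\in\mathbb N$, let $u$ be Lipschitz on $\mathbb T$, let $a$ be a weight, and put $G=G_{\Lambda/L}(u,a;\mathbb T)$. Then some $w\in SBV\cap L^\infty$ satisfies
$$MS(w)\le(1+\delta)G,\qquad\|w-u\|_2^2\le CL^2(\|\nabla u\|_2^2+G),\qquad|\{|w-u|>\sqrt L\}|\le LG .$$

*Proof.* Writing $u(x)=\sqrt L\,\tilde u(x/L)$ reduces the claim to $L=1$ on a torus of integer side. Fix small $\theta$ and $\tau$, and take $\Lambda\ge1/\tau$ from Lemma 7. Write $G(U)=G_\Lambda(u,a;U)$.

Tile the torus by a shifted grid of unit cubes $Q$, and let $\Gamma$ be the union of their faces. Put $Q^t=\{x\in Q:\operatorname{dist}(x,\partial Q)>t\}$ and $Z_Q=Q\setminus Q^{2\theta}$. Averaging over shifts, we can arrange that
$$\mathcal H(E\cap\Gamma)+\frac4\gamma\sum_QG(Z_Q)\le\Big(d\tau+\frac{16d\theta}\gamma\Big)G,\tag{5}$$
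and that $E$ has density zero at $\mathcal H$-a.e. point of $\Gamma\setminus E$.

Let $\hat u=u$ off $E$, and let $\hat u=\int_Qu$ on $E\cap Q$. Take $w_Q$ from Lemma 7 and put $z=w_Q-\hat u$ on $Q$. Then
$$\int_Q\min(z^2,1)\le\tau G(Q)+|E\cap Q|\le2\tau G(Q).$$

By Fubini's theorem, choose $t\in(\theta,2\theta)$ so that the trace of $z-T_1z$ on $\partial Q^t$ vanishes outside a set of $\mathcal H$-measure at most $2\tau G(Q)/\theta$. Let $0\le\zeta\le1$ equal $1$ on $Q^{2\theta}$ and $0$ off $Q^\theta$, with $|\nabla\zeta|\le1/\theta$. On $Q$ define
$$w=\hat u+\zeta\,T_1z+1_{Q^t}(z-T_1z).$$

Then $w=w_Q$ on $Q^{2\theta}$ and $w=\hat u$ near $\partial Q$. The gradient of $w$ is a pointwise convex combination of $\nabla w_Q$ and $\nabla\hat u$, plus $T_1z\,\nabla\zeta$. Its jumps in $Q$ lie in $S_{w_Q}$, in $\partial^*E\cap Z_Q$, or in the exceptional part of $\partial Q^t$. By Young's inequality,
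$$MS(w;Q)\le(1+\theta)(1+\tau)G(Q)+\frac4\gamma G(Z_Q)+C\tau\theta^{-3}G(Q),$$
with $C$ an absolute constant. The jumps on $\Gamma$ have measure at most $\mathcal H(E\cap\Gamma)$. Sum over $Q$, use (5), and choose first $\theta$ and then $\tau$ small. This proves the first estimate.

Since $|w-\hat u|\le|z|$, we have $|w-u|\le|w_Q-u|+2|\hat u-u|$. The second estimate follows from Lemma 7 and Poincaré's inequality. The same pointwise bound gives $|\{|w-u|>1\}|\le\tau G+|E|\le G$. ∎

**Proposition 9.** Assume (D), (S), and either (A$_s$) or (HL). Then $v_n\to1$ in $L^2$, and there are $w_n\in SBV\cap L^\infty$ such that
$$w_n-u_n\to0\ \text{ in }L^1\text{ and in }H^{-1/2},\qquad\limsup\big(MS(w_n)+\|Au_n-m\|^2\big)\le j_\infty.\tag{6}$$

*Proof.* Put $\nu=v_n/v_*$ and $\mathcal M_n=\int\varepsilon|\nabla\nu|^2+(1-\nu)^2/(4\varepsilon)$. Since $\lambda\varepsilon\to0$, (2) gives
$$F_n(u_n,v_n)-W(v_*)\ge\int(\varepsilon^2+\bar\nu^2)|D_qu_n|^2+(1-o(1))\mathcal M_n+\|A_nu_n-m_n\|^2.\tag{7}$$
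By Lemma 5 the right side is bounded. Hence $v_n\to1$ in $L^2$ and $\varepsilon\|\nabla u_n\|_2\le C$.

We have $\|u\|_{H^1}\le C(\|\nabla u\|_2+\|Au\|)$, so (D) gives $\|(A_n-A)u_n\|\le o(1)(1+\|Au_n\|)$. Thus $Au_n$ and $\int u_n$ are bounded. Consequently
$$\limsup\big(K_n+\|Au_n-m\|^2\big)\le j_\infty,\qquad K_n=\int\bar\nu^2|\nabla u_n|^2+\mathcal M_n .$$

Fix $0<\delta<1/4$. By the coarea formula,
$$\mathcal M_n\ge\int|1-\nu||\nabla\nu|\ge\int_{2\delta}^{1-\delta}(1-t)P(\{\nu<t\})\,dt .$$
So some $t\in(2\delta,1-\delta)$ satisfies $\frac12P(\{\nu<t\})\le\mathcal M_n/(1-4\delta)$.

Let $B$ be the union of the simplices on which $\nu$ oscillates by more than $\delta$. Each contributes at least $c\varepsilon\delta^2h^{d-2}$ to $\mathcal M_n$. Hence $P(B)\le C_\delta h/\varepsilon\to0$ and $|B|=o(\varepsilon)$.

Put $E=\{\nu<t\}\cup B$ and $E'=\{\nu<1-\delta\}\cup B$. Let $a$ equal $0$ on $E$, $\delta^2$ on $E'\setminus E$, and $1$ elsewhere. Then
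$$(1-4\delta)a\le\bar\nu^2,\qquad\int(1-a)\le|E'|\le C_\delta\varepsilon .$$

Apply Proposition 8 with $\gamma=\delta^2$ and $1/L=\lceil1/(R\varepsilon)\rceil$. For a sufficiently large constant $R=R(\delta)$,
$$G\le K_n/(1-4\delta)+\delta+o(1).$$
The resulting $w$ has $MS(w)\le(1+\delta)G$. The difference $w-u_n$ is bounded in $L^2$ and tends to zero in measure. It therefore tends to zero in $L^p$ for every $p<2$, and so in $H^{-1/2}$. A diagonal argument with $\delta\to0$ gives (6). ∎

## 5. Compactness at order one half

Let $u\in L^1$ with $MS(u)<\infty$. For $k\ge0$ and $\sigma=\pm$ there are sets $E_{k,\sigma}$ with
$$\{2^k\le\sigma u\le2^{k+1}\}\subset E_{k,\sigma}\subset\{2^{k-1}<\sigma u<2^{k+2}\},\qquad\sum_{k,\sigma}P(E_{k,\sigma})\le C(1+MS(u)).\tag{8}$$

To see this, let $g$ be the trapezoidal function equal to $1$ on $[1,2]$ and supported on $[1/2,4]$. For each real $t$, at most three of the numbers $g(\sigma2^{-k}t)$ are nonzero. The chain rule thus bounds the sum of the total variations of the functions $g(\sigma2^{-k}u)$ by $6\int|\nabla u|+6\mathcal H(S_u)$. Choose a superlevel set of each by the coarea formula.

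**Lemma 10.** There is a Lipschitz function $\psi$ with $|\psi|\le1$ and
$$\|\psi\|_{H^{1/2}}^2\le C(1+MS(u)),\qquad\|\psi\|_1\le3|\{u\ne0\}|,\qquad\|u\|_1\le2\int u\psi+4|\{u\ne0\}| .$$
In particular,
$$\|u\|_1\le C\|u\|_{H^{-1/2}}(1+MS(u))^{1/2}+4.\tag{9}$$

*Proof.* Let $\eta=1/96$. For $E=E_{k,\sigma}$, let $f=f_{k,\sigma}$ be the mollification of $1_E$ at radius $r=\eta|E|/P(E)$. If $P(E)=0$, take the constant $f=1_E$. Then $\|f-1_E\|_1\le\eta|E|$, and the Gagliardo seminorm satisfies
$$[f]_{1/2}^2\le C\|f\|_2\|\nabla f\|_2\le C\sqrt{|E|P(E)/r}\le CP(E).$$

Choose $K$ with $\int_{\{|u|\ge2^K\}}|u|\le\|u\|_1/8$. Start with $\psi=0$. For $k=0,\dots,K$ in increasing order, make the two replacements
$$\psi\leftarrow\max(\psi,\,2f_{k,+}-1),\qquad\psi\leftarrow\min(\psi,\,1-2f_{k,-}).$$
The result satisfies $|\psi|\le\min(1,\sum f_{k,\sigma})$ and
$$|\psi(x)-\psi(y)|\le2\max_{k,\sigma}|f_{k,\sigma}(x)-f_{k,\sigma}(y)|.$$
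Hence $[\psi]_{1/2}^2\le4\sum[f_{k,\sigma}]_{1/2}^2$, and (8) gives the first two bounds.

At a point where $2^k\le\sigma u<2^{k+1}$ with $k\le K$, the order of the replacements gives
$$1-\sigma\psi\le2(1-f_{k,\sigma})+2\sum_{l\ge k}f_{l,-\sigma}.$$
Such a point belongs to $E_{k,\sigma}$ and to no $E_{l,-\sigma}$. So on $\{1\le|u|<2^K\}$,
$$|u|-u\psi\le4\sum_{l,\sigma}2^l\,|f_{l,\sigma}-1_{E_{l,\sigma}}| .$$
Since $\sum2^l|E_{l,\sigma}|\le6\|u\|_1$, the right side has integral at most $\|u\|_1/4$. The sets $\{|u|\ge2^K\}$ and $\{|u|<1\}$ contribute at most $\|u\|_1/4$ and $2|\{u\neq0\}|$ to $\int(|u|-u\psi)$. This proves the third bound. ∎

**Proposition 11.** If $(w_n)\subset L^1$ is precompact in $H^{-1/2}$ and $MS(w_n)$ is bounded, then $(w_n)$ is precompact in $L^1$.

*Proof.* By (9) the sequence is bounded in $L^1$, so a subsequence converges a.e. to some $w\in L^1$. Apply Lemma 10 to $w_n-T_Mw_n$, whose energy is at most $MS(w_n)$. We obtain functions $\psi_{n,M}$, uniformly bounded in $H^{1/2}$, with $\|\psi_{n,M}\|_1\le C/M$ and
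$$\|w_n-T_Mw_n\|_1\le2\int w_n\psi_{n,M}+(6M+4)\,|\{|w_n|>M\}| .$$

The first term tends to zero as $M\to\infty$, uniformly in $n$. This is because finitely many smooth functions approximate all the $w_n$ in $H^{-1/2}$ to any given accuracy. The upper limit in $n$ of the second term is at most $(6M+4)|\{|w|\ge M\}|$, which also tends to zero.

Since $T_Mw_n\to T_Mw$ in $L^1$ for every $M$, we get $w_n\to w$ in $L^1$. ∎

## 6. Bounded competitors suffice

We still have to show that $j_\infty=\inf J$. Truncation is not continuous in $H^{-s}$ for $s>0$, so this needs an argument.

Let $d\ge2$ and $0<s<1$. For dyadic cubes $Q\subset\mathbb T$ of side $\ell(Q)$, and $f\in L^1$, define
$$t_r(f)=\sum_{\ell(Q)\le r}\ell(Q)^{2s-d}\Big|\int_Qf\Big|^2,\qquad\|f\|_*^2=t_1(f)=\sum_{k\ge0}4^{-ks}\|\mathbb E_kf\|_2^2 .$$
Here $\mathbb E_k$ averages over the cubes of side $2^{-k}$. Bounded functions have finite norm $\|\cdot\|_*$. We need three facts.

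**(i)** $\|f\|_{H^{-s}}\le C\|f\|_*$.

For smooth $\varphi$, expand $\int f\varphi$ in the differences $\mathbb E_k\varphi-\mathbb E_{k-1}\varphi$. Then use Cauchy–Schwarz and
$$\sum_k4^{ks}\|\varphi-\mathbb E_k\varphi\|_2^2\le\sum_k2^{k(2s+d)}\iint_{|x-y|\le\sqrt d\,2^{-k}}|\varphi(x)-\varphi(y)|^2\le C[\varphi]_s^2 .$$

**(ii)** If $f\in L^1\cap H^{-s}$, then almost every translate of $f$ has finite norm $\|\cdot\|_*$.

By Plancherel's theorem, the average of the squared norm over translates is at most
$$C\sum_\xi|\hat f(\xi)|^2\sum_k4^{-ks}\min(1,4^k|\xi|^{-2})\le C\|f\|_{H^{-s}}^2 .$$

**(iii)** Let $\{R\}$ be disjoint dyadic cubes of side at most $r$, with dyadic subcubes $R'\subset R$. Obtain $\tilde f$ from $f$ by replacing $f|_R$ with $|R'|^{-1}(\int_Rf)1_{R'}$ for each $R$. Then
$$\|f-\tilde f\|_*^2\le2t_r(f)+C\sum_R\ell(R')^{2s-d}\Big|\int_Rf\Big|^2.\tag{10}$$

Indeed, only cubes contained in some $R$ contribute. For $\tilde f$, the contributions of the ancestors and of the descendants of $R'$ form convergent geometric series, since $0<2s<d$.

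**Proposition 12.** Let $d\geq1$, $0\le s\le1/2$, and $u\in L^1\cap H^{-s}$ with $MS(u)<\infty$. There are $u_j\in L^\infty$ with $u_j\to u$ in $H^{-s}$ and $\limsup MS(u_j)\le MS(u)$. Consequently $j_\infty=\inf J$ under (A$_s$).

*Proof.* If $d=1$, then $u$ is bounded. If $s=0$, truncate. In the remaining cases, translate $u$ so that $\|u\|_*<\infty$.

*Step 1.* By (8), the set $\omega=\bigcup_{k\ge K,\sigma}E_{k,\sigma}$ contains $\{|u|\ge2^K\}$, and $|\omega|+P(\omega)\to0$ as $K\to\infty$.

As in the boxing inequality, let $Q_j$ be the maximal dyadic cubes in which $\omega$ has density greater than $2^{-d-1}$. Their union $O$ covers $\omega$ up to a null set. For large $K$, maximality bounds each density by $1/2$. The relative isoperimetric inequality then gives
$$p:=\sum_j\ell(Q_j)^{d-1}\le CP(\omega).$$

Let $f=\sum_j|Q_j|^{-1}(\int_{Q_j}u)1_{Q_j}$. By (10) with $R'=R=Q_j$,
$$\|u-(u1_{O^c}+f)\|_*^2\le Ct_{p^{1/(d-1)}}(u),$$
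which tends to zero as $K\to\infty$. The function $u1_{O^c}$ is bounded, so $\|f\|_*<\infty$.

*Step 2.* Fix $K$ and a dyadic length $r$. Consider the dyadic cubes $R$ of side $r$ that strictly contain some $Q_j$. Put $p_R=\sum_{Q_j\subset R}\ell(Q_j)^{d-1}$. Let $R'\subset R$ be a largest dyadic cube with $\ell(R')^{d-1}\le p_R$, and form $\tilde f$ as in (iii).

Either $R'=R$ or $p_R<(2\ell(R'))^{d-1}$. In the second case, $d-2s\ge d-1$ implies $\sum_{Q_j\subset R}\ell(Q_j)^{d-2s}\le C\ell(R')^{d-2s}$. Cauchy–Schwarz then gives
$$\ell(R')^{2s-d}\Big|\int_Rf\Big|^2\le C\sum_{Q_j\subset R}\ell(Q_j)^{2s-d}\Big|\int_{Q_j}f\Big|^2 .$$
In the first case the left side is itself a term of $t_r(f)$. So (10) yields $\|f-\tilde f\|_*^2\le Ct_r(f)$, which tends to zero as $r\to0$.

The function $\tilde f$ is a finite combination of indicators of cubes whose total perimeter is at most $2dp$. Hence $u1_{O^c}+\tilde f$ is bounded and has energy at most $MS(u)+4dp$. Take $K$ large, then $r$ small, and use (i). ∎

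## 7. Proofs of Theorem 1 and Corollary 3

The next lemma is a standard variant of Stechkin's theorem on nearest points [St].

**Lemma 13.** Let $\Phi:Y\to[0,\infty]$ be lower semicontinuous and not identically infinite. For a dense $G_\delta$ set of $m$, all minimizing sequences of $\Phi+\|\cdot-m\|^2$ converge to one point, which is the unique minimizer.

*Proof.* Call $y$ a $\tau$-minimizer if its value is within $\tau$ of the infimum. Let $U_j$ be the set of $m$ for which, for some $\tau>0$, the $\tau$-minimizers form a set of diameter less than $1/j$. This set is open, because near-minimizers stay bounded and the functional depends continuously on $m$, uniformly on bounded sets.

To prove density, fix $m$, $0<t<1/2$ and $0<\tau<1$. Let $y_0$ be a $\tau$-minimizer of $\Phi+(1-t)\|\cdot-m\|^2$, and put $m'=m+t(y_0-m)$. Then $\|m'-m\|\le Ct$ and
$$\|y-m'\|^2=(1-t)\|y-m\|^2+t\|y-y_0\|^2+\text{const}.$$
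Every $\tau$-minimizer $y$ for $m'$ therefore satisfies $t\|y-y_0\|^2\le2\tau$. So $m'\in U_j$ when $\tau$ is small.

By Baire's theorem $\bigcap_jU_j$ is dense. For $m$ in this set, every minimizing sequence is Cauchy, and lower semicontinuity finishes the proof. ∎

Take $w_n$ from Proposition 9.

**Proof of (a).** Let $s<1/2$. The sequence $u_n$ is bounded in $H^{-s}$, hence precompact in $H^{-1/2}$. By (6), so is $w_n$. Proposition 11 gives a subsequence along which $w_n,u_n\to u$ in $L^1$.

Then $Au_n\rightharpoonup Au$ in $Y$. Under (HL), this follows from the $L^1$ continuity of $A$ and the bound on $\|Au_n\|$. Therefore
$$J(u)\le\liminf MS(w_n)+\liminf\|Au_n-m\|^2\le j_\infty=\inf J.\tag{11}$$
The last equality is Proposition 12. Under (HL) it holds because functions of finite energy are bounded when $d=1$.

So $u$ is a minimizer. Equality in (11), together with (6), forces $\|Au_n-m\|\to\|Au-m\|$. Hence $Au_n\to Au$, and $u_n\to u$ in $H^{-s}$.

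Now let $d=1$ and $s=1/2$. The sequence $w_n$ is bounded in $H^{-1/2}$, hence in $L^1$ by (9). Pass to a subsequence along which:

- the boundedly many jump points of $w_n$ converge to points of a finite set $Z$;
- $w_n\to u$ a.e., with $MS(u)\le\liminf MS(w_n)$;
- $w_n\rightharpoonup f$ in $H^{-1/2}$.

The function $u$ is bounded. On compact intervals disjoint from $Z$, the $w_n$ are eventually bounded in $H^1$. So $f-u$ is supported in $Z$.

No nonzero distribution with finite support belongs to $H^{-1/2}$, and therefore $f=u$. Thus (11) applies, and $u_n,w_n\to u$ strongly in $H^{-1/2}$. Proposition 11 gives convergence in $L^1$. ∎

**Proof of (b).** Define $\Phi(Au)=MS(u)$ for $u\in L^1\cap H^{-1/2}$, and $\Phi=\infty$ elsewhere on $Y$. Suppose $Az_j\to y$ with $MS(z_j)$ bounded. Then $z_j$ converges in $H^{-1/2}$, and hence in $L^1$ by Proposition 11. Ambrosio's theorem now shows that $\Phi$ is lower semicontinuous.

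Take $m$ in the set given by Lemma 13, and let $u$ be the unique minimizer of $J$. By (6) we have $A(w_n-u_n)\to0$, and by Proposition 12 the sequence $w_n$ is minimizing for $J$. So $w_n\to u$ in $H^{-1/2}$, and then in $L^1$. By (6) the same holds for $u_n$. ∎

**Proof of (c).** Concentration is a known cause of nonexistence (cf. [FMS, SWD]); here we locate its threshold.

Let $d\ge2$, fix $1/2<\sigma<\min(s,1)$, and let $f\in L^\infty$. Apply (10) with exponent $\sigma$ to all cubes $R$ of side $r$. Choose subcubes of side $\rho$ with $\rho^{d-1/2-\sigma}\asymp r^d$. As $r\to0$,
$$MS(\tilde f)\le Cr^{-d}\rho^{d-1}\le C\rho^{\sigma-1/2}\to0,$$
$$\|f-\tilde f\|_{H^{-s}}^2\le C(r^{2\sigma}+r^d\rho^{2\sigma-d})\le C(r^{2\sigma}+\rho^{\sigma-1/2})\to0 .$$

Since $L^\infty$ is dense in $H^{-s}$, we get $j_\infty=\inf J=\operatorname{dist}(m,\operatorname{Ran}A)^2$. By (6), $Au_n$ converges to the projection of $m$ on the closed range of $A$, so $u_n\to A^\dagger m$. A minimizer must equal $A^\dagger m$ and have $MS=0$, so it must be constant.

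Let $d=1$ and $m=tA\delta_0$. Narrow rectangular pulses show that $\inf J\le2$. Suppose $J(u)\le2$. Since $Au\ne m$, the function $u$ has at most one jump, so its oscillation is at most $\sqrt2$. Then $\|u-t\delta_0\|_{H^{-s}}\ge ct-\sqrt2$, which contradicts $J(u)\le2$ for large $t$. ∎

**Remark.** For $d\geq2$ and $s=1/2$, the same construction with $f=1$ and $\rho^{d-1}\asymp r^d$ gives functions with $J$ bounded and integral one that tend to zero in measure. So the compactness of sublevel sets fails in case (b).

**Proof of Corollary 3.** For $u\in L^1(\Omega)$, extended by zero, the Fourier slice theorem gives
$$\|\mathcal Ru\|_2^2=c\int|\hat u(\xi)|^2|\xi|^{-1}d\xi\ge c\|u\|_{H^{-1/2}(\mathbb R^2)}^2 .$$
Suppose $\mathcal Rz_j\to y$ in $L^2$ with $MS(z_j;\Omega)$ bounded. Place $\overline\Omega$ inside a fundamental square of a large flat torus. The $z_j$ are Cauchy in $H^{-1/2}$ of that torus, and extension by zero adds at most $\mathcal H^1(\partial\Omega)$ to their energy.

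By Proposition 11, rescaled, $z_j\to z$ in $L^1$. Since $\mathcal R$ is continuous on $L^1$, we have $\mathcal Rz=y$. Also $MS(z;\Omega)\le\liminf MS(z_j;\Omega)$. So Lemma 13 applies to $\Phi(\mathcal Ru)=MS(u;\Omega)$, extended by $\infty$. ∎

## 8. Proof of Theorem 2

Take $m=tA1_{[0,1/2)}$ with $t>0$. Let $u_0$ be the unique minimizer of $J$ on $H^1$. Its value is $t^2e_0$ for a constant $e_0>0$. The function $u_0$ is not constant: otherwise its Euler equation and the density of $H^1$ in $H^{-s}$ would give $Au_0=m$.

For $d=1$, the factor in (2) equals $1/v_*$, by (1). Comparison with $(0,v_*)$ therefore gives, with $y=v_n-v_*$,
$$\varepsilon\|y'\|_2^2+\frac{\|y\|_2^2}{4\varepsilon v_*}+\|Au_n-m\|^2\le\|m\|^2.\tag{12}$$
In particular, $u_n\to u$ in $L^1$ implies $Au_n\rightharpoonup Au$. If (S) fails, one of the following cases holds along a subsequence, for some $\tau>0$.

**Case 1: $\lambda\varepsilon\ge\tau$.** By (1), $v_*\ge1+2c$ for some $c=c(\tau)>0$. By (12),
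$$\|y\|_\infty^2\le\|y\|_2^2+2\|y\|_2\|y'\|_2\le8v_*^2\|m\|^2 .$$
Choose $t$ so small that $v_n\ge1+c$ and $\|m\|<1$. Since a jump costs $1$, the only minimizer of $J$ is then $u_0$.

Suppose $u_n\to u_0$ in $L^1$ along a further subsequence. Testing the Euler equations for $u_n$ and $u_0$ with these functions themselves gives
$$(1+c)\|u_0'\|_2^2\le\liminf\int a_{v_n}|D_qu_n|^2=\liminf\big(\langle m,Au_n\rangle-\|Au_n\|^2\big)\le\|u_0'\|_2^2 .$$
This is impossible, because $u_0$ is not constant.

**Case 2: $\lambda\varepsilon\to0$ and $h/\varepsilon\ge\tau$.** The function $t\mapsto t^2e_0-\inf J$ is continuous and vanishes at $0$. It is unbounded because $\inf J\le2$. Choose $t$ so that it equals $\tau/8$. Then every minimizer of $J$ has a jump.

Suppose that a further subsequence of $u_n$ converges in $L^1$ to a minimizer $u$. Inequality (7) used only $\lambda\varepsilon\to0$, so it applies. Comparison with $(Iu_0,v_*)$ shows that its right side has upper limit at most $t^2e_0$. In particular $\nu\to1$ in $L^2$.

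The measures $|((1-\nu)^2)'|\,dx$ have bounded mass, so we may assume that they converge weakly-*. For each $\delta\in(0,1)$, remove the finitely many atoms of the limit with mass at least $\delta^2/2$. On compact subsets of the complement, $|\nu-1|\le\delta$ for large $n$. Weak lower semicontinuity, followed by $\delta\to0$, gives
$$\liminf\int\bar\nu^2|D_qu_n|^2\ge\int|u'|^2 .$$

Every neighbourhood of a jump of $u$ contains mesh cells on which $\bar\nu\to0$. Otherwise a subsequence of $u_n$ would be bounded in $H^1$ near the jump. Let $\nu_0,\nu_1$ be the endpoint values on such a cell.

On both sides of the cell, within the neighbourhood, there are points where $\nu\to1$. Outside the cell, bound the integrand of $\mathcal M_n$ below by $|1-\nu||\nu'|$. Inside it, use Jensen's inequality. The neighbourhood thus contributes to $\mathcal M_n$ at least
$$\frac{(1-\nu_0)^2+(1-\nu_1)^2}2+\frac h{4\varepsilon}(1-\bar\nu)^2-o(1)\ge1+\frac\tau4-o(1).$$
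Summing over the jumps gives $t^2e_0\ge J(u)+\tau/4$. This contradicts the choice of $t$. ∎
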